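\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\BM}{d_{\mathrm{BM}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\small

\title{\bf Log-concave random polytopes have nearly maximal\\ Banach--Mazur distance to the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
Let $\xi_1,\ldots,\xi_m$ be independent samples from an arbitrary log-concave density on $\R^n$ and let $P_m=\conv\{\pm\xi_1,\ldots,\pm\xi_m\}$.
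It is shown that, whenever $2n\ls m\ls e^{c\sqrt n}$,
$$ \Pp\left\{\BM(P_m,B_1^n)\gr cn^{2/3}(\ln m)^{-1/3}\right\}\gr1-e^{-n^{2/3}}. $$
For polynomial $m$ this is, up to the logarithm, the largest distance that a symmetric convex body can have from the cross-polytope.
For isotropic subgaussian vectors, such as random signs, the bound improves to $cn^{2/3}(\ln m)^{-1/6}$.
Neither power of $\ln m$ can be lowered in its range.
The best earlier bound, due to Friedland, was $cn^{2/3}(\ln n)^{-5/6}$ and concerned Gaussian vectors.
In the Gaussian case the lower tail is also determined: $-\ln\Pp\{\BM\ls\rho\}$ has order $(n/\rho)^4$.
The proof uses neither rotational invariance nor independence of coordinates.
It combines a penalized minimization with a large deviation estimate for small singular values, obtained from a resolvent identity under a tilted measure.
\end{abstract}

\section{Introduction}

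How far can a centrally symmetric convex body be from the cube or, dually, from the cross-polytope?
This question goes back to Gr\"unbaum and Pe\l czy\'nski.
The known examples at polynomially large distance beyond $\sqrt n$ are Gaussian polytopes of the type introduced by Gluskin~\cite{Gl81}.
The purpose of this paper is to show that the Gaussian law is not needed: random points in any convex body generate a nearly extremal example.

Write $B_p^n$ for the unit ball of $\ell_p^n$.
The Banach--Mazur distance $\BM(K,L)$ of two symmetric convex bodies in $\R^n$ is the least $a\gr1$ such that $TL\subset K\subset aTL$ for some linear map $T$.
Put
$$ R_\infty(n)=\sup_K\BM(K,B_\infty^n)=\sup_K\BM(K,B_1^n). $$

Upper bounds for $R_\infty(n)$ were found by Bourgain and Szarek~\cite{BS88}, Szarek and Talagrand~\cite{ST89} and Giannopoulos~\cite{Gi95}.
Friedland, Naor and Youssef~\cite{FNY} recently proved $R_\infty(n)\ls Cn^{2/3}$.

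In the other direction, Szarek's bound $c\sqrt n\ln n$~\cite{Sz90} was followed by the exponents $5/9$ of Tikhomirov~\cite{Ti19}, $4/7$ of Friedland~\cite{Fr1}, and $5/8$ of Hmadi~\cite{Hm} and, independently, Friedland~\cite{Fr2}.
Let $G_m$ be the absolute convex hull of $m$ independent standard Gaussian vectors.
Hmadi's theorem states that $\BM(G_{n^3},B_1^n)\gr c(n/\ln n)^{5/8}$ with probability at least $1-2/n$.
Friedland~\cite{Fr3} subsequently reached the correct exponent, proving that $\BM(G_{2n},B_1^n)\gr cn^{2/3}(\ln n)^{-5/6}$ with probability at least $1-Ce^{-cn}$.

Let now $\xi_1,\ldots,\xi_m$ be independent copies of a random vector $\xi$ in $\R^n$, and put $P_m=\conv\{\pm\xi_1,\ldots,\pm\xi_m\}$.
In the three theorems below, $n$ exceeds an absolute constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, if $\xi$ has a log-concave density and $2n\ls m\ls e^{c\sqrt n}$, then
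$$ \Pp\left\{\BM(P_m,B_1^n)\gr cn^{2/3}(\ln m)^{-1/3}\right\}\gr1-e^{-n^{2/3}}. $$
\end{theorem}

No symmetry, centering or normalization is assumed here.
Call $\xi$ isotropic if it has mean zero and identity covariance, and $b$-subgaussian if $\E e^{\ip\xi y}\ls e^{b^2|y|^2/2}$ for all $y$.

\begin{theorem}\label{thm:sub}
Let $\xi$ be isotropic and $b$-subgaussian.
If $m\gr C_bn$ and $\sqrt n\ls\rho\ls cn^{2/3}(\ln m)^{-1/6}$, then
$$ \Pp\{\BM(P_m,B_1^n)\ls c_b\rho\}\ls3e^{-c(n/\rho)^4}+e^{-c_bm}. $$
Here $c>0$ is absolute and $c_b,C_b>0$ depend only on $b$.
In particular, $R_\infty(n)\gr c'n^{2/3}(\ln n)^{-1/6}$, and this bound holds for some polytopes with vertices in $\{-1,1\}^n$.
\end{theorem}

The third theorem describes in what sense these estimates are sharp.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item[(i)] Let $n^2\ls m\ls e^{cn}$. Then $\BM(G_m,B_1^n)\ls Cn^{2/3}(\ln m)^{-1/6}$ with probability at least $1/2$, and for $C\sqrt n\ls\rho\ls cn^{2/3}(\ln m)^{-1/6}$,
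$$ e^{-C(n/\rho)^4}\ls\Pp\{\BM(G_m,B_1^n)\ls\rho\}\ls e^{-c(n/\rho)^4}. $$
\item[(ii)] If $\xi$ has density $2^{-n}e^{-\|x\|_1}$ and $n^9\ls m\ls e^n$, then $\BM(P_m,B_1^n)\ls Cn/\ln m$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

For $m=n^3$, part (i) gives the optimal form of both the distance and the probability in Hmadi's theorem.
Part (ii) matches Theorem~\ref{thm:main} when $\ln m$ has order $\sqrt n$.
Hence in that theorem the exponent $1/3$ cannot be decreased, and the order of the upper limit for $\ln m$ cannot be increased.
It is not decided here whether the exponent $1/6$ holds for all log-concave laws when $m$ is polynomial in $n$.

\medskip
\noindent\textbf{Relation to earlier work.}
Friedland~\cite{Fr3} bounds the distance by the sum of the lengths of the dual vectors of an inscribed basis, makes the basis sparse by minimizing an inverse trace with a concave penalty, and divides the generators into ordinary and exceptional ones.
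The same general plan is followed here, with a different functional.
Adding a weighted covariance of the generators as a regularizer appears in~\cite{FNY}.
The probabilistic parts of~\cite{Hm,Fr3} split a Gaussian matrix into independent blocks after a rotation.
This step has no counterpart for general laws and is replaced by Proposition~\ref{prop:edge}.
Related estimates for matrices with independent entries are due to Szarek~\cite{Sz91} and Wei~\cite{Wei}.
The passage to log-concave vectors uses Eldan's stochastic localization~\cite{El13} in the manner of Eldan and Lehec~\cite{EL14}.
For the different problem of the distance between two independent subgaussian polytopes, see~\cite{LMOT}.

The argument runs as follows.
If the distance is at most $c\rho$, then a suitably weighted inscribed basis $X$ satisfies $\tr(I_n+XX^*)^{-1}\ls r$, where $r$ is a free parameter.
A minimization replaces $X$ by a system with a similar bound and only $C\rho^2$ nonzero coefficients.
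For fixed coefficients such a bound has probability at most $e^{-r^2/\kappa}$ when $r\rho^2\ls cn^2$.
Here $\kappa=1$ for subgaussian vectors, and $\kappa=C\ln m$ for log-concave vectors after a truncation.
The union bound requires $r^2\gr C\kappa\rho^2\ln m$, and the two conditions together allow $\rho^3\sqrt{\kappa\ln m}=cn^2$.

\medskip
\noindent\textbf{Organization of the paper.}
The reduction to a trace is carried out in Section~2.
Section~3 treats one fixed coefficient matrix, and Section~4 treats all of them at once.
The three theorems are deduced in Section~5.

\section{Reduction and notation}

The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $X^*$ is the transpose of $X$.
Inequalities between symmetric matrices refer to the positive semidefinite order.
The letters $c,C$ stand for positive absolute constants, not necessarily the same at each occurrence.
For a matrix $X$ with $n$ rows, and for an $m\times n$ matrix $A=(a_{ji})$ with columns $A^{(i)}$, put
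$$ \omega(X)=\tr(I_n+XX^*)^{-1},\qquad \Lambda(A)=\sum_{i=1}^n\|A^{(i)}\|_1^2. $$
If $P$ is an orthogonal projection of corank $k$, then $(I_n+XPX^*)^{-1}-(I_n+XX^*)^{-1}$ lies between $0$ and $I_n$ and has rank at most $k$.
Thus $\omega(X)\ls\omega(XP)\ls\omega(X)+k$.
Projecting onto $\ker(X-X')$ gives
\begin{equation}\label{eq:rank} |\omega(X)-\omega(X')|\ls\rank(X-X').\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\Xi$ have columns $\xi_1,\ldots,\xi_m\in\R^n$, let $\delta,\rho,r>0$, and suppose that
\begin{equation}\label{eq:l1} \frac1m\sum_{j=1}^m|\ip{\xi_j}y|\gr\delta|y|\qquad(y\in\R^n).\end{equation}
If $\BM(\Xi B_1^m,B_1^n)\ls\delta\rho/2$, then some $m\times n$ matrix $A$ satisfies $\Lambda(A)\ls\rho^2/r$ and $\omega(\Xi A)\ls r/2$.
\end{lemma}

\begin{proof}
There is a basis $x_i=\Xi b_i$, with $\|b_i\|_1\ls1$, whose dual basis satisfies $\sum_i|\ip{\xi_j}{y_i}|\ls\delta\rho/2$ for each $j$.
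Averaging over $j$ gives $\sum_i|y_i|\ls\rho/2$.
Take $A^{(i)}=(\rho|y_i|/r)^{1/2}b_i$.
Then $\Lambda(A)\ls\rho^2/r$ and $\omega(\Xi A)\ls\|(\Xi A)^{-1}\|_{\HS}^2=(r/\rho)\sum_i|y_i|\ls r/2$.
\end{proof}

Condition~\eqref{eq:l1} is verified by standard arguments.

\begin{lemma}\label{lem:l1}
\textup{(i)} If $\xi$ is log-concave with identity covariance and arbitrary mean, and $m\gr2n\gr4$, then~\eqref{eq:l1} holds with $\delta=c$ with probability at least $1-2e^{-m}$.

\textup{(ii)} If $\xi$ is isotropic and $b$-subgaussian and $m\gr C_bn$, then~\eqref{eq:l1} holds with $\delta=c_b$ with probability at least $1-e^{-c_bm}$.
\end{lemma}

\begin{proof}
(i) For a unit vector $(y,s)\in\R^{n+1}$ put $Y_j=\ip{\xi_j-\E\xi}y+s$.
These variables are log-concave or constant, and $\E Y_j^2=1$.
Hence $\E e^{c|Y_j|}\ls2$ and $\Pp\{|Y_j|\ls t\}\ls Ct$ for $t>0$.
The first bound and a $1/2$-net show that, with probability at least $1-e^{-m}$, one has $\sum_j|Y_j|\ls C'm$ for all unit vectors.
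The second gives $\E e^{-|Y_j|/\delta}\ls C\delta$, so that $\Pp\{\sum_j|Y_j|\ls2\delta m\}\ls(C\delta)^m$.
A $(\delta/C')$-net of the sphere can be chosen with at most $(3C'/\delta)^{3m/4}$ points.
For small $\delta$ the union bound over it is at most $e^{-m}$, and approximation gives $\sum_j|Y_j|\gr\delta m$ on the whole sphere.
Now use homogeneity and take $s=\ip{\E\xi}y$.

(ii) Let $\varphi(t)=\min\{|t|,1\}$.
By the Paley--Zygmund inequality, $\E\varphi(\ip\xi y)\gr3\delta$ for all unit $y$, with $\delta=\delta(b)>0$.
By symmetrization and contraction, the variable
$$ \sup_{|y|=1}\Big(\E\varphi(\ip\xi y)-\frac1m\sum_j\varphi(\ip{\xi_j}y)\Big) $$
has mean at most $2\sqrt{n/m}\ls\delta$.
By the bounded differences inequality it exceeds $2\delta$ with probability at most $e^{-2\delta^2m}$.
\end{proof}

Let $\kappa\gr1$.
A centered random vector $g$ in $\R^n$ will be called \emph{$\kappa$-regular} if
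\begin{align}
\E e^{\ip gy}&\ls e^{\kappa|y|^2/2}&&(y\in\R^n),\label{eq:R1}\\
\E e^{\ip{Qg}g/\kappa}&\ls2e^{\tr Q/\kappa}&&(0\ls Q\ls I_n).\label{eq:R2}
\end{align}
If $g$ is $\kappa$-regular and $\|T\|\ls1$, then $Tg$ is $\kappa$-regular.
If $g$ is $\frac12$-subgaussian and $Z$ is an independent standard Gaussian vector, then for $0\ls Q\ls I_n$,
\begin{equation}\label{eq:subreg} \E e^{\ip{Qg}g}=\E e^{\sqrt2\ip g{Q^{1/2}Z}}\ls\E e^{\ip{QZ}Z/4}=\det(I_n-Q/2)^{-1/2}\ls e^{\tr Q/2}.\end{equation}
Such a vector is therefore $1$-regular.

\section{The small singular value estimate}

The first lemma is a substitute for Gaussian integration by parts.
It concerns a single regular vector whose law has been tilted.

\begin{lemma}\label{lem:one}
Let $g$ be $\kappa$-regular and $r\gr\kappa$.
Fix $0\ls R\ls I_n$, an orthogonal projection $\Pi$, a vector $x_0$ and $\alpha>0$.
Put
$$ x=x_0+\alpha g,\quad D=1+\ip{Rx}x,\quad \phi=\frac{|Rx|^2}D,\quad F=\frac{\alpha\ip{Rx}{\Pi g}}D,\quad h=\frac{\alpha^2}D. $$
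Let $\nu$ be the probability measure with density proportional to $e^{r\phi/\kappa}$ with respect to the law of $g$.
Then
$$ \E_\nu F\ls C(\tr R+r)\,\E_\nu h. $$
\end{lemma}

\begin{proof}
Write $\tau=\tr R+r$ and $p=\ip{Rg}g+\ip{R\Pi g}{\Pi g}$.
Since $0\ls\phi\ls1$, the density of $\nu$ is at most $e^{r/\kappa}$.
Thus~\eqref{eq:R2} gives $\E_\nu e^{p/(2\kappa)}\ls2e^{\tau/\kappa}$.
As $\tau\gr\kappa$, Jensen's inequality yields $\E_\nu e^{p/(2\tau)}\ls2e$.
The same holds without the tilt, so
\begin{equation}\label{eq:p} \E p^2+\E_\nu p^2\ls C\tau^2.\end{equation}
Consider the vectors $v=(1,R^{1/2}x)$ and $v_0=(1,R^{1/2}x_0)$ in $\R^{n+1}$, and put $\eps=\alpha/|v_0|$.
Then $D=|v|^2$ and $|v-v_0|\ls\eps\sqrt p\,|v_0|$.
In particular $1/h\ls2\eps^{-2}+2p$, and by Jensen's inequality
\begin{equation}\label{eq:h} \E_\nu h\gr c\min\{\eps^2,1/\tau\}.\end{equation}
One always has $|F|\ls\sqrt{ph}$.
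If $\eps^2\tau\gr1$, then~\eqref{eq:p} and~\eqref{eq:h} give $\E_\nu F\ls C(\tau\E_\nu h)^{1/2}\ls C\tau\E_\nu h$.
Assume from now on that $\eps^2\tau<1$, so that $\eps^2\ls C\E_\nu h$.

The mean $\bar g=\E_\nu g$ is estimated first.
As a function of $v$, $\phi$ is the Rayleigh quotient of the matrix $0\oplus R$.
Its gradient has norm at most $C/|v|$ and its Hessian has norm at most $C/|v|^2$.
Let $\phi_0$ be its value at $v_0$.
Use Taylor's formula when $|v-v_0|\ls|v_0|/2$, and $0\ls\phi\ls1$ otherwise.
This gives a deterministic vector $f_1$ with
$$ |f_1|\ls C\eps,\qquad |\phi-\phi_0-\ip{f_1}g|\ls C\eps^2p. $$
Let $\mathcal K$ be the relative entropy of $\nu$ with respect to the law of $g$.
By Jensen's inequality and $\E g=0$,
$$ \mathcal K=\frac r\kappa\E_\nu\phi-\ln\E e^{r\phi/\kappa}\ls\frac r\kappa(\E_\nu\phi-\E\phi)\ls\frac{Cr}\kappa\big(\eps|\bar g|+\eps^2\tau\big). $$
The entropy inequality and~\eqref{eq:R1} give $\ip{\bar g}y\ls\mathcal K+\kappa|y|^2/2$ for every $y$, that is, $|\bar g|^2\ls2\kappa\mathcal K$.
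Since $r\ls\tau$, it follows that $|\bar g|\ls C\eps\tau$.

Finally, $F=\alpha\ip{(0,R^{1/2}\Pi g)}{v/|v|^2}$.
Replacing $v$ by $v_0$ in this expression produces a linear form $\ip{f_2}g$ with $|f_2|\ls\eps$.
The identity
$$ \left|\frac v{|v|^2}-\frac{v_0}{|v_0|^2}\right|=\frac{|v-v_0|}{|v|\,|v_0|} $$
shows that $|F-\ip{f_2}g|\ls\eps p\sqrt h$.
Consequently
$\E_\nu F\ls C\eps^2\tau+C\eps\tau(\E_\nu h)^{1/2}\ls C\tau\E_\nu h$.
\end{proof}

\begin{proposition}\label{prop:edge}
Let $g_1,\ldots,g_k$ be independent $\kappa$-regular vectors in $\R^n$.
Let $a_1,\ldots,a_k\in\R^n$ satisfy $\sum_ja_ja_j^*\ls\beta I_n$, and let $X_0$ be a deterministic $n\times n$ matrix of rank at most $n/2$.
Put $X=X_0+\sum_jg_ja_j^*$.
If $\kappa\ls r\ls n/8$ and $\beta r^2\ls cn$, then
$$ \Pp\{\omega(X)\ls r\}\ls e^{-r^2/\kappa}. $$
\end{proposition}

\begin{proof}
Write $\omega=\omega(X)$ and suppose that the conclusion fails.
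Then $\E e^{-r\omega/\kappa}\gr e^{-2r^2/\kappa}$.
Let $\nu$ have density proportional to $e^{-r\omega/\kappa}$ with respect to the joint law of the $g_j$.
Then $\E_\nu e^{r\omega/\kappa}\ls e^{2r^2/\kappa}$, and Jensen's inequality gives $\E_\nu e^{\omega/r}\ls e^2$.
Hence
\begin{equation}\label{eq:moments} \E_\nu\omega\ls2r,\qquad\E_\nu\omega^2\ls Cr^2.\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker X_0^*$, and put
$$ H=(I_n+XX^*)^{-1},\qquad F_j=\ip{HXa_j}{\Pi g_j},\qquad h_j=\ip{(I_n+X^*X)^{-1}a_j}{a_j}. $$
Since $\Pi X_0=0$ and $X$ is square,
\begin{equation}\label{eq:sums} \sum_jF_j=\tr(\Pi XX^*H)=\tr\Pi-\tr(\Pi H)\gr\frac n2-\omega,\qquad \sum_jh_j\ls\beta\omega.\end{equation}

Fix $j$ with $\alpha=|a_j|>0$ and condition on all the vectors except $g_j$.
Put $x=Xa_j/\alpha=x_0+\alpha g_j$ and $R=(I_n+XPX^*)^{-1}$, where $P$ projects onto $a_j^\perp$.
Neither $x_0$ nor $R$ depends on $g_j$, and $H^{-1}=R^{-1}+xx^*$.
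Apply the Sherman--Morrison formula and the identity $(I_n+X^*X)^{-1}=I_n-X^*HX$.
In the notation of Lemma~\ref{lem:one}, they give
$$ Hx=Rx/D,\qquad\omega=\tr R-\phi,\qquad F_j=F,\qquad h_j=h. $$
In particular, the conditional law of $g_j$ under $\nu$ is the tilted law of that lemma.
Since $\tr R+r\ls\omega+2r$, integration gives $\E_\nu F_j\ls C\E_\nu[(\omega+2r)h_j]$.
Summing over $j$ and using~\eqref{eq:moments} and~\eqref{eq:sums},
$$ \frac n4\ls\frac n2-2r\ls C\beta\,\E_\nu[(\omega+2r)\omega]\ls C\beta r^2. $$
This is impossible when $c$ is small.
\end{proof}

\section{Sparsification and the uniform estimate}

This section is devoted to the following statement, in which the coefficients may depend on the sample.

\begin{proposition}\label{prop:uniform}
There is an absolute constant $c_0\in(0,1)$ such that the following holds.
Let $m\gr n\gr4$ and let $\Gamma$ have independent $\kappa$-regular columns $g_1,\ldots,g_m\in\R^n$.
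Suppose that
\begin{equation}\label{eq:conditions} \rho\gr\sqrt n,\qquad\rho\sqrt{\kappa\ln m}\ls r\ls c_0n^2/\rho^2.\end{equation}
Then, with probability at least $1-3e^{-r^2/\kappa}$, every $m\times n$ matrix $A$ with $\Lambda(A)\ls\rho^2/r$ satisfies $\omega(\Gamma A)>r$.
\end{proposition}

These hypotheses are in force throughout the section.
They imply
$$ 2\ls\rho\ls r\ls c_0n,\qquad\kappa\ln m\ls r^2/n\ls r. $$
Let $\mathcal I=\{j:|g_j|^2\ls4n\}$.
By~\eqref{eq:R2}, $\Pp\{j\notin\mathcal I\}\ls2e^{-3n/\kappa}$.
Since $2m\ls e^{2n/\kappa}$, the event $\mathcal E_1$ that at most $r$ indices lie outside $\mathcal I$ fails with probability at most $(2me^{-3n/\kappa})^{\lceil r\rceil}\ls e^{-r^2/\kappa}$.

A \emph{configuration} is a pair $(A,w)$, where $A$ is an $m\times n$ matrix and $w$ is a vector of $m$ nonnegative integers.
Let $N(A)$ be the number of nonzero entries of $A$, and put
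$$ \widetilde A=\big[A\ \ \operatorname{diag}(\sqrt{w_j/n})\big],\quad S=\Gamma\widetilde A\widetilde A^*\Gamma^*,\quad H=(I_n+S)^{-1},\quad M=I_n+\frac1n\sum_jw_jg_jg_j^*. $$
Thus $H^{-1}=M+\Gamma AA^*\Gamma^*$, and
\begin{equation}\label{eq:HM} \tr H=\omega(\Gamma\widetilde A),\qquad\tr(HM)=\omega(M^{-1/2}\Gamma A).\end{equation}
A configuration is \emph{admissible} if $\Lambda(A)\ls4\rho^2/r$ and $\|w\|_1\ls n/5$.
It is \emph{supported on $\mathcal I$} if $w_j$ and the $j$th row of $A$ vanish for $j\notin\mathcal I$.

For an integer $N\gr\rho^2$, let $\mathcal A_N$ be the deterministic set of admissible configurations with $N(A)\ls N$ and all entries of $A$ in $m^{-3}\mathbb Z$.
These entries have modulus at most $2\sqrt n\ls m$, so
\begin{equation}\label{eq:count} |\mathcal A_N|\ls\big(mn(2m^4+1)\big)^N(m+1)^{n/5}\ls m^{8N}.\end{equation}
Suppose that $(A,w)$ is admissible and supported on $\mathcal I$, with $N(A)\ls N$.
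Rounding the entries toward zero gives $(A',w)\in\mathcal A_N$ with $\|\Gamma(A-A')\|\ls2n/m^2\ls1/2$.
The corresponding matrix $S'$ therefore satisfies
\begin{equation}\label{eq:round} \tfrac12(sI_n+S)\ls sI_n+S'\ls2(sI_n+S)\qquad(s\gr1).\end{equation}

\begin{lemma}\label{lem:exceptional}
There is an event $\mathcal E_2$ of probability at least $1-e^{-r^2/\kappa}$ on which the following holds.
Let $N\gr\rho^2$ be an integer, $\zeta=(N/\rho^2)^{1/5}$, and $(A,w)\in\mathcal A_N$ with $\tr H\ls8r$.
Then fewer than $r/(7\zeta)$ indices $j$ satisfy
$$ \ip{(\zeta^3I_n+S)^{-1}g_j}{g_j}>100\zeta^3r. $$
\end{lemma}

\begin{proof}
Put $s=\zeta^3$ and $\ell=\lceil r/(7\zeta)\rceil\ls r$.
Fix $(A,w)\in\mathcal A_N$ and a set $J$ of $\ell$ indices.
Let $P$ project onto the orthogonal complement of the rows of $\widetilde A$ indexed by $J$, and put $Q=s(sI_n+\Gamma\widetilde AP\widetilde A^*\Gamma^*)^{-1}$.
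This matrix is independent of $(g_j)_{j\in J}$.
Moreover $s(sI_n+S)^{-1}\ls Q\ls I_n$, and $\tr Q\ls s\tr H+\ell$ by~\eqref{eq:rank}.
By~\eqref{eq:R2},
$$ \Pp\Big\{\sum_{j\in J}\ip{Qg_j}{g_j}>\ell\tr Q+12\zeta^5r^2\Big\}\ls2^\ell e^{-12\zeta^5r^2/\kappa}\ls2^\ell m^{-11N}e^{-r^2/\kappa}, $$
because $\zeta^5r^2/\kappa\gr N\ln m$.
Since $|\mathcal A_N|(2m)^\ell\ls m^{10N}$, the sum of these probabilities over all configurations, all $J$ and all $N$ is at most $e^{-r^2/\kappa}$.
Let $\mathcal E_2$ be the event that none of these deviations occurs.
On $\mathcal E_2$, if $\tr H\ls8r$, then every $J$ of size $\ell$ satisfies
$$ \frac1\ell\sum_{j\in J}\ip{(sI_n+S)^{-1}g_j}{g_j}\ls8r+\ell+\frac{12\zeta^2r^2}\ell\ls93\zeta^3r. $$
Thus at most $\ell-1$ indices exceed the stated bound.
\end{proof}

The next deterministic lemma measures the effect of deleting one coefficient.

\begin{lemma}\label{lem:delete}
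Let $x$ be a column of a matrix $X$ with $n$ rows, and put $H=(I_n+XX^*)^{-1}$ and $y=Hx$.
Let $X'$ be obtained by replacing $x$ with $x-z$, where $u:=\ip{Hz}z^{1/2}\ls1/2$.
Then
$$ \omega(X')\ls\omega(X)+2\ip{Hz}y+4u|\ip{Hz}y|+4u^2|y|^2. $$
\end{lemma}

\begin{proof}
Completing the square gives $\omega(X)=\min_B\big(\|I_n-XB\|_{\HS}^2+\|B\|_{\HS}^2\big)$.
The minimum is attained at $B=X^*H$, for which $I_n-XB=H$ and $H^2+B^*B=H$.
Put $\theta=\ip zy$.
Since $\ip{Hx}x\ls1$, one has $|\theta|\ls u$.
Let $T=(I_n-zy^*)^{-1}=I_n+zy^*/(1-\theta)$.
From $X'B=XB-zy^*$ it follows that $I_n-X'BT=HT$.
Using $BT$ as a competitor for $X'$,
$$ \omega(X')\ls\tr(T^*HT)=\omega(X)+\frac{2\ip{Hz}y}{1-\theta}+\frac{u^2|y|^2}{(1-\theta)^2}. $$
The claim follows from $|\theta|\ls u\ls1/2$.
\end{proof}

\begin{lemma}\label{lem:sparse}
There are absolute constants $C_1,C_2\gr1$, independent of $c_0$, such that the following holds on $\mathcal E_1\cap\mathcal E_2$, with $N_1=\lceil C_1\rho^2\rceil$.
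If some $A_0$ satisfies $\Lambda(A_0)\ls\rho^2/r$ and $\omega(\Gamma A_0)\ls r$, then some configuration in $\mathcal A_{N_1}$ satisfies $\tr(HM)\ls C_2r$.
\end{lemma}

\begin{proof}
Put $\gamma=r^2/\rho^2$.
Let $\psi(t)=r(1-(\rho^2/t)^{1/5})$ for $t\gr\rho^2$, and $\psi(t)=0$ otherwise.
Among the configurations supported on $\mathcal I$, choose $(A,w)$ minimizing
$$ \Phi(A,w)=\tr H+\gamma\Lambda(A)+\psi(N(A))+\frac{20r}n\|w\|_1. $$
A minimizer exists because $\Phi$ is lower semicontinuous and has bounded sublevel sets.
Deleting the rows of $A_0$ outside $\mathcal I$ and taking $w=0$ gives, by~\eqref{eq:rank}, a competitor with $\Phi\ls4r$.
Hence $(A,w)$ is admissible and $\tr H\ls4r$.

\emph{Variation of $w$.}
Let $j\in\mathcal I$.
Increasing $w_j$ by one lowers $\tr H$ by $|Hg_j|^2/(n+\ip{Hg_j}{g_j})$.
By minimality this is at most $20r/n$, so $|Hg_j|^2\ls100r$.
For $s\gr1$ one has $H\ls sH^2+(sI_n+S)^{-1}$, as is checked on eigenvalues.
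Combine this, for $s=\zeta^3$, with~\eqref{eq:round} and Lemma~\ref{lem:exceptional}.
For each integer $N\gr\max\{N(A),\rho^2\}$ and $\zeta=(N/\rho^2)^{1/5}$ it follows that
\begin{equation}\label{eq:leverage} \ip{Hg_j}{g_j}\ls300\zeta^3r\quad(j\in\mathcal I\setminus J_N),\qquad\text{where }|J_N|<\frac r{7\zeta}.\end{equation}

\emph{Deletion of rows.}
Take $N=N(A)$ and suppose that $N\gr2\rho^2$.
Deleting the rows of $A$ indexed by $J_N$ raises $\tr H$ by less than $r/(7\zeta)$ and does not raise $\Lambda$.
On the other hand,
$$ \psi(N)-\psi(N/2)=(2^{1/5}-1)r/\zeta>r/(7\zeta). $$
By minimality, at least $N/2$ nonzero entries lie outside these rows.

\emph{Deletion of one entry.}
Put $\alpha_i=\|A^{(i)}\|_1$ and $y_i=H\Gamma A^{(i)}$.
A small change in a nonzero entry $a_{ji}$ does not affect $N(A)$.
Differentiating $\Phi$ in this entry gives
$$ \ip{H(a_{ji}g_j)}{y_i}=\gamma\alpha_i|a_{ji}|. $$
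Summation over $j$ gives $|y_i|^2=\gamma\alpha_i^2$.
Now let $a_{ji}\ne0$ with $j\notin J_N$, and put
$$ u=|a_{ji}|\ip{Hg_j}{g_j}^{1/2}\ls|a_{ji}|(300\zeta^3r)^{1/2}. $$
Setting $a_{ji}$ equal to zero changes $\Lambda$ by $a_{ji}^2-2\alpha_i|a_{ji}|$.
If $u\ls1/2$, Lemma~\ref{lem:delete} with $z=a_{ji}g_j$ shows that $\tr H+\gamma\Lambda$ rises by at most $\gamma(|a_{ji}|+2\alpha_iu)^2$.
Minimality and the concavity of $\psi$ on $[\rho^2,\infty)$ then give
$$ \gamma(|a_{ji}|+2\alpha_iu)^2\gr\psi(N)-\psi(N-1)\gr\frac r{5N\zeta}=\frac\gamma{5\zeta^6r}. $$
In this case, and also when $u>1/2$, it follows that
$$ 1\ls C|a_{ji}|\big(\zeta^3\sqrt r+\zeta^{9/2}r\alpha_i\big). $$
Sum over these entries and use $\sum_i\alpha_i\ls\sqrt{n\Lambda(A)}$, $\Lambda(A)\ls4\rho^2/r$ and $n\ls\rho^2$.
The result is
$$ \tfrac12\zeta^5\rho^2=\tfrac12N\ls C\zeta^3\sqrt{rn\Lambda(A)}+C\zeta^{9/2}r\Lambda(A)\ls C\zeta^{9/2}\rho^2. $$
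Thus $\zeta\ls C$.
In all cases, therefore, $N(A)\ls C_1\rho^2$.

Finally, apply~\eqref{eq:leverage} with $N=N_1$.
Since $(w_j/n)g_jg_j^*\ls S$, every $j$ satisfies $(w_j/n)\ip{Hg_j}{g_j}\ls1$.
Hence
$$ \tr(HM)=\tr H+\sum_j\frac{w_j}n\ip{Hg_j}{g_j}\ls4r+Cr+|J_{N_1}|\ls Cr. $$
Rounding leaves $M$ unchanged and, by~\eqref{eq:round}, at most doubles this trace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Fix $(A,w)\in\mathcal A_{N_1}$ and denote the rows of $A$ by $a_j^*$.
Put $\beta_j=\sum_i\|A^{(i)}\|_1|a_{ji}|$ and $\beta=16\rho^2/(rn)$.
Let $J$ consist of the indices with $\beta_j>\beta$ or $w_j>0$.
Since $\sum_j\beta_j=\Lambda(A)$, one has $|J|\ls n/4+n/5$.
If $v\in\R^m$ vanishes on $J$, the Cauchy--Schwarz inequality gives $|A^*v|^2\ls\sum_j\beta_jv_j^2\ls\beta|v|^2$.
Therefore $\sum_{j\notin J}a_ja_j^*\ls\beta I_n$.

Condition on $(g_j)_{j\in J}$, which fixes $M\gr I_n$.
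In the decomposition
$$ M^{-1/2}\Gamma A=\sum_{j\in J}M^{-1/2}g_ja_j^*+\sum_{j\notin J}(M^{-1/2}g_j)a_j^*, $$
the first sum is fixed and has rank at most $n/2$, while the vectors $M^{-1/2}g_j$, $j\notin J$, are independent and $\kappa$-regular.
Choose $C_3\gr C_2$ with $C_3^2\gr16C_1+1$.
By~\eqref{eq:conditions}, $\kappa\ls C_3r\ls C_3c_0n$ and $\beta(C_3r)^2\ls16C_3^2c_0n$.
For small $c_0$, Proposition~\ref{prop:edge} and~\eqref{eq:HM} therefore give
$$ \Pp\{\tr(HM)\ls C_3r\}\ls e^{-C_3^2r^2/\kappa}. $$
By~\eqref{eq:count}, $|\mathcal A_{N_1}|\ls e^{16C_1r^2/\kappa}$.
Thus, with probability at least $1-e^{-r^2/\kappa}$, every configuration in $\mathcal A_{N_1}$ has $\tr(HM)>C_2r$.
Intersect this event with $\mathcal E_1\cap\mathcal E_2$ and apply Lemma~\ref{lem:sparse}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By~\eqref{eq:subreg}, the vectors $g_j=\xi_j/(2b)$ are $1$-regular.
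With $\kappa=1$ and $r=c_0n^2/\rho^2$, the conditions~\eqref{eq:conditions} hold as soon as $\sqrt n\ls\rho\ls(c_0n^2)^{1/3}(\ln m)^{-1/6}$.
Suppose that the events of Proposition~\ref{prop:uniform} and Lemma~\ref{lem:l1}(ii) both occur.
Then Lemma~\ref{lem:reduction}, applied to $\Gamma$, shows that $\BM(P_m,B_1^n)>c_b\rho$.
For the last assertion take $\xi$ uniform on $\{-1,1\}^n$ and $m=n^2$.
\end{proof}

For log-concave vectors, the following facts about stochastic localization are needed; see~\cite{El13,KL22}.
Let $\mu$ be an isotropic, compactly supported log-concave probability measure on $\R^n$.
There is a process $(\mu_t)_{t\gr0}$ of probability measures, adapted to a Brownian motion $(B_t)$, with $\mu_0=\mu$ and $\E\mu_t=\mu$.
The density of $\mu_t$ is $e^{-t|x|^2/2}$ times a log-concave function.
Its barycenter $z_t$ and covariance $\Sigma_t$ satisfy $dz_t=\Sigma_t\,dB_t$ and $\Sigma_t\ls t^{-1}I_n$.
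Moreover,
\begin{equation}\label{eq:KL} \Pp\{\|\Sigma_t\|\gr2\}\ls e^{-c/t}\qquad(0<t\ls c/\ln n).\end{equation}
Klartag and Lehec~\cite[Lemma~5.2]{KL22} prove this inequality for $t\ls(CK_n^2\ln n)^{-1}$, where $K_n$ is the supremum of $\|\E\ip\xi\theta\,\xi\xi^*\|_{\HS}$ over isotropic log-concave $\xi$ and unit vectors $\theta$.
The bound $K_n^2\ls8$ is due to Letwin~\cite{Le}; see also Chen and Klartag~\cite{CK} and~\cite[Appendix~A]{Bi}.

\begin{lemma}\label{lem:coupling}
Let $\xi$ be isotropic and log-concave, let $m\gr n\gr4$, and put $\kappa=C_4\ln m$, where $C_4$ is a large absolute constant.
Then $\xi$ can be coupled with a $\kappa$-regular vector $g$ so that $\Pp\{g\ne\xi/4\}\ls m^{-2}$.
\end{lemma}

\begin{proof}
Restricting to a large ball and renormalizing changes the law $\mu$ of $\xi$ arbitrarily little in total variation.
It is therefore enough to obtain the bound $m^{-2}/2$ when $\mu$ is compactly supported.
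Run the localization up to time $t=1/\kappa\ls1/8$ and then draw $\xi$ from $\mu_t$.
Let $\sigma$ be the first time at which $\int_0^\sigma\|\Sigma_s\|^2ds=1$, and put
$$ v=z_{t\wedge\sigma},\qquad\eta=(\xi-z_t)\mathbf 1_{\{\|\Sigma_t\|\ls2\}},\qquad g=(v+\eta)/4. $$
By~\eqref{eq:KL},
$$ \E\int_0^t\|\Sigma_s\|^2\mathbf 1_{\{\|\Sigma_s\|\gr2\}}\,ds\ls\int_0^ts^{-2}e^{-c/s}\,ds\ls Ce^{-c\kappa}. $$
Since $4t\ls1/2$, Markov's inequality gives $\Pp\{\sigma<t\}\ls Ce^{-c\kappa}$.
Hence $\Pp\{g\ne\xi/4\}\ls Ce^{-c\kappa}\ls m^{-2}/2$.

The martingale $\ip{z_{s\wedge\sigma}}y$ has quadratic variation at most $|y|^2$, so $v$ is $1$-subgaussian.
Write $\E'$ for expectation conditional on the process.
By the Bakry--\'Emery inequality and Herbst's argument, every $1$-Lipschitz function $f$ of $\eta$ satisfies
$$ \E'e^{\lambda(f-\E'f)}\ls e^{\kappa\lambda^2/2}\quad(\lambda\in\R),\qquad\text{and hence}\qquad\E'e^{(f-\E'f)^2/(4\kappa)}\ls\sqrt2. $$
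Since $\E'\eta=0$, linear functions $f$ give~\eqref{eq:R1}.
For $0\ls Q\ls I_n$ take $f=|Q^{1/2}\eta|$.
Then $(\E'f)^2\ls2\tr Q$, so that
$$ \ip{Qg}g\ls\tfrac14\big(\ip{Qv}v+2\tr Q+(f-\E'f)^2\big). $$
Divide by $\kappa$, exponentiate and take $\E'$.
Then apply~\eqref{eq:subreg} to $v/2$ and $Q/\kappa$.
This proves~\eqref{eq:R2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a linear transformation, $\xi$ has identity covariance.
Apply Lemma~\ref{lem:coupling} independently to the vectors $\xi_j-\E\xi$, and let $\Gamma$ have the resulting columns $g_j$.
Choose
$$ \kappa=C_4\ln m,\qquad\rho=(c_0n^2)^{1/3}(\kappa\ln m)^{-1/6},\qquad r=\rho\sqrt{\kappa\ln m}=c_0n^2/\rho^2. $$
If $\ln m\ls c\sqrt n$, then $\rho\gr\sqrt n$, so~\eqref{eq:conditions} holds.
The probability that at least $r/4$ of the couplings fail is at most $(m\cdot m^{-2})^{r/4}$.
Let $\Xi$ have columns $\xi_j/4$.
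Outside this event, $\rank(\Xi-\Gamma)\ls1+r/4\ls r/2$, where the term $1$ accounts for the mean.

Suppose that the events of Proposition~\ref{prop:uniform} and Lemma~\ref{lem:l1}(i) also occur.
By~\eqref{eq:rank}, every $A$ with $\Lambda(A)\ls\rho^2/r$ satisfies $\omega(\Xi A)>r/2$.
Lemma~\ref{lem:reduction} now gives
$$ \BM(P_m,B_1^n)\gr c\rho\gr c'n^{2/3}(\ln m)^{-1/3}. $$
The total probability of failure is at most $m^{-r/4}+3e^{-r^2/\kappa}+2e^{-m}$.
Since $r\gr c(n\ln n)^{2/3}$ and $r^2/\kappa\gr n$, this is less than $e^{-n^{2/3}}$ for large $n$.
\end{proof}

It remains to prove sharpness.
In the Gaussian case, as in~\cite{BS88}, a family of vertices is completed to a basis by nearly orthogonal vectors.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The upper estimate for the probability follows from Theorem~\ref{thm:sub}, because $m\gr n^2\gr(n/\rho)^4$.
For the other two assertions, let $r$ be an integer with $\ln m\ls r\ls n/2$, and put $\lambda=r^{3/2}/n\ls\sqrt r$.
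Let $G=[g_1\ \cdots\ g_{n-r}]$ consist of the first Gaussian generators, and let $G^+$ be its pseudoinverse.
Let the columns $\theta_1,\ldots,\theta_r$ of $\Theta$ be an orthonormal basis of $\ker G^*$.
Define
$$ Wx=\big(rn^{-1/2}G^+x,\ \Theta^*x\big). $$
It is known that $\E\|G^+\|_{\HS}^2=(n-r)/(r-1)$ and $\E\|G^+\|\ls e\sqrt n/r$; see~\cite[Proposition~10.2]{HMT}.
Hence $\|W\|\ls C$ and $\|W\|_{\HS}\ls C\sqrt r$ with probability at least $0.9$.
Fix such a $G$.
Since $\ln m\ls r$, Gaussian concentration gives, with conditional probability at least $0.9$,
\begin{equation}\label{eq:W} \max_j|Wg_j|\ls C\sqrt r.\end{equation}
Suppose that~\eqref{eq:W} holds and that $G_m$ contains the columns of a matrix $U=\lambda\Theta+E$ with $\|WE\|\ls\lambda/2$.
Then $|W(Gu+Uv)|\gr\frac12|(rn^{-1/2}u,\lambda v)|$ for all $u,v$.
Thus $[G\ U]$ is invertible, and the representation $g_j=Gu+Uv$ satisfies $\|u\|_1+\|v\|_1\ls2(n/r+\sqrt r/\lambda)|Wg_j|$.
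It follows that
\begin{equation}\label{eq:upper} \BM(G_m,B_1^n)\ls Cn/\sqrt r.\end{equation}

For $n^2\ls m\ls e^n$, one has $G_m\supset c_1\sqrt{\ln m}\,B_2^n$ with probability tending to one~\cite{Gl89}.
Taking $E=0$ and $r=\lfloor(c_1n\sqrt{\ln m})^{2/3}\rfloor$ proves the first assertion.

For the lower tail, put $s=\lceil C'r/\lambda^2\rceil$.
Then $rs\ls m-n$ for large $n$.
Choose $r$ disjoint groups of $s$ generators outside $G$, and shift the mean of each generator in the $i$th group by $\lambda\theta_i$.
Under the shifted law, the group averages form a matrix $U=\lambda\Theta+Z/\sqrt s$, where $Z$ is standard Gaussian.
One has $\E\|WZ\|\ls\|W\|_{\HS}+\sqrt r\|W\|\ls C\sqrt r$, and the shift affects only the constant in~\eqref{eq:W}.
For large $C'$, therefore,~\eqref{eq:upper} has probability at least $1/2$ under the shifted law.
The density of this law has second moment $e^{rs\lambda^2}\ls e^{Cr^2}$.
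By the Cauchy--Schwarz inequality,~\eqref{eq:upper} has conditional probability at least $e^{-Cr^2}/4$ under the original law.
Integrate over $G$ and take $r=\lceil(Cn/\rho)^2\rceil$, which lies between $\ln m$ and $n/2$ in the stated range.

(ii) Put $L=\ln m$.
Since $\E e^{\|\xi\|_1/2}=2^n$ and $L\ls n$, one has $P_m\subset CnB_1^n$ with probability tending to one.
A given coordinate of $\xi$ exceeds $L/2$ with probability $1/(2\sqrt m)$.
With probability tending to one, therefore, for each $i$ at least $\sqrt m/4$ generators have $i$th coordinate above $L/2$.
Write their average as $t_ie_i+v_i$, where $e_i$ is the $i$th coordinate vector, $t_i\gr L/2$ and $v_i\perp e_i$.
Conditionally on the $i$th coordinates, $\E\|v_i\|_1\ls3nm^{-1/4}$.
Since $n^2m^{-1/4}\to0$, with probability tending to one $\|v_i\|_1\ls1$ for every $i$.
The support function of $P_m$ is then at least $(L/2-1)\|\cdot\|_\infty$.
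Hence $(L/2-1)B_1^n\subset P_m\subset CnB_1^n$.
\end{proof}

\footnotesize
\noindent{\bf Keywords:} Banach--Mazur distance; random polytopes; log-concave measures; small singular values; large deviations.

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 46B06, 60B20, 60D05.

\end{document}
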